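\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{conjB}{Conjecture B}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\Ga}{\mathbf{G}_{\mathrm{a}}}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\Lb}{\mathscr{L}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\trdeg}{trdeg}

\title{On Koll\'ar's conjecture on sections with few zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

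\begin{document}
\maketitle

\begin{abstract}
Koll\'ar conjectured that, on a smooth projective curve of genus $g$ over an algebraically closed field other than $\overline{\mathbf{F}}_p$, most ample line bundles have the property that every section of every positive power vanishes at $g$ or more distinct points. We prove this conjecture, and its stronger form for Abelian varieties, over all algebraically closed fields of characteristic zero, including $\Qbar$. The Diophantine input is the recent proof of the Abelian Zilber--Pink conjecture. For curves with simple Jacobian, we obtain a finiteness theorem for the exceptional line bundles. Finally, a degeneration argument extends the existence statements to all commutative algebraic groups and all integral curves if the ground field is not $\Qbar$, and to affine groups and rational curves if it is.
\end{abstract}

\tableofcontents

\section{Introduction}
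\subsection{Background}

Let $C$ be a smooth connected projective curve of genus $g$ over an algebraically closed field $K$, and let $\Lb$ be an ample line bundle on $C$. This article asks how few distinct zeros a section of a positive power of $\Lb$ can have. For given integers $n>0$ and $m_1,\dots,m_{g-1}$, the line bundles which satisfy
$$\Lb^{\otimes n}\cong \Og_C(m_1z_1+\dots+m_{g-1}z_{g-1})$$
for some $z_1,\dots,z_{g-1}\in C(K)$ form a closed subset of the Picard scheme of dimension at most $g-1$. If $K$ is uncountable, these countably many subsets cannot contain all $K$-points of a component. If $K=\overline{\mathbf{F}}_p$ and $g\geq 2$, they do, because every point of the Jacobian is torsion. In his work on recovering a variety from its Zariski topology (\cite{Kol}; see also \cite{KLOS}), Koll\'ar proposed that all other fields behave like the uncountable ones.

\begin{conjA}[\cite{Kol}, Section 2]
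Suppose that $K$ is not algebraic over a finite field. Then, for most ample $\Lb$, every non-zero section of every positive power of $\Lb$ has at least $g$ distinct zeros.
\end{conjA}

He also gave the following stronger form.

\begin{conjB}[\cite{Kol}, Section 2]
Let $K$ be as above, let $A$ be an Abelian variety over $K$, and let $Z_1,\dots,Z_r\subseteq A$ be subvarieties with $\sum_i\dim Z_i<\dim A$. Then, for most $P\in A(K)$, the equation
\begin{equation}\label{relation}
nP=m_1z_1+\dots+m_rz_r\qquad (n,m_i\in\Z,\ z_i\in Z_i(K))
\end{equation}
has no solution with $n\neq0$.\footnote{In \cite{Kol}, the conclusion is phrased as $n=m_i=0$. Solutions with $n=0$ do not involve $P$ and can exist (for instance if $0\in Z_1$), so the assertion about $P$ is the one given here.}
\end{conjB}

The word \emph{most} is left unspecified in \cite{Kol}; the problem is already to find a single such $\Lb$ or $P$. Koll\'ar singles out $\Qbar$ as probably the most interesting open case. Over this field, he constructs a curve and a line bundle for which all sections have at least two zeros, and he proves the analogue of Conjecture A for rational nodal curves. He also verifies Conjecture B in an example with $r=1$.

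When $r=1$ and $m_1\neq0$, the point $z_1$ lies in the division group of $P$, and the Mordell--Lang theorem is available. For $r\geq2$, only a linear combination of the $z_i$ is known to lie in a group of finite rank, and there is no a priori bound on the coefficients or on the fields of definition of the $z_i$. This is a problem of unlikely intersections. The relevant conjecture, due to Zilber and Pink, was proved for curves in Abelian varieties over $\Qbar$ by Habegger and Pila \cite{HP}, and for subvarieties of any dimension in the recent preprint \cite{OAI}. Work of Barroero and Dill \cite{BD} extends it to all algebraically closed fields of characteristic zero. From this theorem we deduce both conjectures in characteristic zero, with a precise meaning for \emph{most}.

\begin{theorem}[Conjecture B; Theorem \ref{abelianthm}]\label{introB}
Let $K$ be algebraically closed of characteristic zero, let $A$ and $Z_1,\dots,Z_r$ be as in Conjecture B, and put $E:=\End(A)\otimes\Q$. Let $\Gamma\subseteq A(K)\otimes\Q$ be an $E$-submodule of finite dimension over $\Q$ which contains a free $E$-module of rank $r+1$. Then the elements $P\in\Gamma$ for which \eqref{relation} has a solution with $n\neq0$ lie on a hypersurface of the $\Q$-vector space $\Gamma$.
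\end{theorem}

Every finite-dimensional subspace of $A(K)\otimes\Q$ is contained in such a $\Gamma$, and the exceptional points have density zero in every lattice in $\Gamma$.

\begin{theorem}[Conjecture A; Theorem \ref{curvethm}]\label{introA}
Let $C$ be a smooth connected projective curve of genus $g$ over an algebraically closed field $K$ of characteristic zero, and let $\delta\geq1$. The line bundles $\Lb$ of degree $\delta$ such that every non-zero section of every positive power of $\Lb$ has at least $g$ distinct zeros are Zariski dense in $\Pic^\delta_{C/K}$. The remaining line bundles are exceptional in the sense of Theorem \ref{introB}.
\end{theorem}

The number $g$ is optimal. When the Jacobian is simple, finitely many configurations of points account for all exceptional line bundles in a group of finite rank.

\begin{theorem}[Theorem \ref{finitethm}]\label{introfinite}
In the situation of Theorem \ref{introA}, suppose that $g\geq2$ and that the Jacobian of $C$ is simple. Let $\Delta\subseteq\Pic C$ be a subgroup of finite rank. There are finitely many subsets $S_1,\dots,S_e\subseteq C(K)$, each with fewer than $g$ elements, with the following property. If $\Lb\in\Delta$ and some positive power of $\Lb$ has a section with fewer than $g$ distinct zeros, then some positive power of $\Lb$ has a section whose set of zeros is contained in one of the $S_j$.
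\end{theorem}

The Jacobian of a singular curve is an extension of an Abelian variety by the product of a torus and a vector group, and the theorem of \cite{OAI} does not apply to it. We treat such groups by degeneration. All Galois conjugates of a point $P$ satisfy \eqref{relation} with the same coefficients. We choose $P$ so that its conjugates approach the boundary of the affine part at many independent rates. Abhyankar's inequality then confines the reductions of the $z_i$ in the Abelian part to a subvariety small enough for Theorem \ref{introB}.

\begin{theorem}[Theorems \ref{groupthm} and \ref{curvethm}]\label{introsing}
Let $K$ be algebraically closed of characteristic zero.

(i) Let $G$ be a connected commutative algebraic group over $K$, and let $Z_1,\dots,Z_r\subseteq G$ be subvarieties with $\sum_i\dim Z_i<\dim G$. If $K=\Qbar$, assume that $G$ is proper or affine. Then the points $P\in G(K)$ for which \eqref{relation} has no solution with $n\neq0$ are Zariski dense.

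(ii) Let $C$ be an integral projective curve over $K$ of arithmetic genus $g$, and let $\delta\geq1$. If $K=\Qbar$, assume that $C$ is smooth or rational. Then, for a Zariski dense set of $\Lb\in\Pic^\delta_{C/K}(K)$, every section of a positive power of $\Lb$ which vanishes at no singular point has at least $g$ distinct zeros.
\end{theorem}

The results for affine groups and rational curves are independent of \cite{OAI}; all the others rely on it. We prove nothing in positive characteristic, where both conjectures remain open.

\subsection{Notation and conventions}

\begin{itemize}
\item From now on, $K$ is an algebraically closed field of characteristic zero. Algebraic groups are connected and commutative, and are written additively.
\item Let $G$ be an algebraic group over $K$, let $r\geq1$, and let $Z\subseteq G^r$ be a constructible subset. A point $P\in G(K)$ is \emph{$Z$-dependent} if $nP=\sum_im_iz_i$ for some $(z_1,\dots,z_r)\in Z(K)$ and some integers $n\neq0$ and $m_1,\dots,m_r$. Otherwise, it is \emph{$Z$-independent}. The situation of Conjecture B is $Z=Z_1\times\dots\times Z_r$, but we shall not assume that $Z$ is a product.
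\item We put $G(K)_{\Q}:=G(K)\otimes\Q$. Since $G(K)$ is divisible, this is the quotient of $G(K)$ by its torsion subgroup. Whether a point is $Z$-dependent is determined by its class in $G(K)_{\Q}$, so we apply the same terms to classes.
\item A \emph{torsion coset} in an Abelian variety is a translate of an Abelian subvariety by a torsion point. For an irreducible closed subset $X$, and in particular for a point, $\langle X\rangle$ denotes the smallest torsion coset containing $X$.
\item Valuations are written additively. The residue field of a valued field $F$ is denoted by $\kappa(F)$.
\end{itemize}

\section{Independent points on Abelian varieties}

\subsection{The Zilber--Pink theorem}

We need the theorem in the following form.

\begin{theorem}[\cite{OAI}, \cite{BD}]\label{ZP}
Let $X$ be an irreducible closed subvariety of an Abelian variety over $K$. Then the set of points $x\in X(K)$ such that
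$$\dim\langle x\rangle+\dim X<\dim\langle X\rangle$$
is not Zariski dense in $X$.
\end{theorem}

To compare this with \cite{OAI}, call an irreducible component $Y$ of $X\cap T$, where $T\subseteq\langle X\rangle$ is a torsion coset, \emph{atypical} if $\dim Y>\dim X+\dim T-\dim\langle X\rangle$. The main theorem of \cite{OAI} states that $X$ has only finitely many maximal atypical subvarieties if $K=\Qbar$. By \cite{BD}, the Zilber--Pink conjecture for Abelian varieties over $\Qbar$ implies the same over $K$. If $x$ is as in Theorem \ref{ZP}, then every component of $X\cap\langle x\rangle$ is atypical. Since $X$ itself is not atypical, all such $x$ lie in a finite union of proper closed subsets.

\begin{lemma}\label{cosetlem}
Let $X$ be a closed subset of an Abelian variety over $K$. There is a finite set $\mathcal{T}$ of torsion cosets such that every $x\in X(K)$ lies in some $T\in\mathcal{T}$ with
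$$\dim T\leq\dim\langle x\rangle+\dim X.$$
\end{lemma}

\begin{proof}
We argue by Noetherian induction, and may assume that $X$ is irreducible. By Theorem \ref{ZP}, the coset $\langle X\rangle$ has the required property for all $x$ outside a proper closed subset of $X$. The induction hypothesis applies to that subset.
\end{proof}

\subsection{Relations modulo a group of finite rank}

In the rest of this section, $A$ is an Abelian variety of dimension $g\geq1$ over $K$, and $Z\subseteq A^r$ is a constructible subset with $\dim Z<g$. The $\Q$-algebra $E:=\End(A)\otimes\Q$ is semisimple and finite-dimensional, and it acts on $A(K)_{\Q}$.

The next proof begins by adjoining generators of a group of finite rank as extra coordinates. This device is familiar from the deduction of the Mordell--Lang theorem from the Zilber--Pink conjecture; see \cite{Pink}.

\begin{proposition}\label{keyprop}
Let $\Gamma\subseteq A(K)_{\Q}$ be a finite-dimensional subspace. There is a finite set $\Sigma\subseteq Z(K)$ such that, for every $z\in Z(K)$, there exists $z'\in\Sigma$ with the following property. Whenever $a_1,\dots,a_r\in\Q$ and $P:=\sum_ia_iz_i$ lies in $\Gamma$, there is a non-zero $\pi\in E$ such that
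$$\pi\Big(P-\sum_ia_iz_i'\Big)=0\quad\text{in }A(K)_{\Q}.$$
In particular, if $A$ is simple, then $P=\sum_ia_iz'_i$.
\end{proposition}

\begin{proof}
Choose $\gamma=(\gamma_1,\dots,\gamma_s)\in A(K)^s$ whose coordinates span $\Gamma$. Apply Lemma \ref{cosetlem} to the closure of $Z\times\{\gamma\}$ in $A^{r+s}$, and let $\mathcal{T}$ be the resulting set of torsion cosets. For $T\in\mathcal{T}$, put
$$Z_T:=\{z\in Z(K): (z,\gamma)\in T\text{ and }\dim T\leq\dim\langle(z,\gamma)\rangle+\dim Z\}.$$
These finitely many sets cover $Z(K)$. We form $\Sigma$ by choosing one element from each $Z_T$ which is not empty.

Let $z\in Z_T$, let $z'$ be the chosen element of $Z_T$, and suppose that $P=\sum_ia_iz_i$ equals $\sum_jb_j\gamma_j$ with $b_j\in\Q$. For a sufficiently divisible integer $N>0$, the formula
$$\theta(x,y):=\sum_i(Na_i)x_i-\sum_j(Nb_j)y_j$$
defines a homomorphism $\theta\colon A^{r+s}\to A$ with $\theta(z,\gamma)=0$. The components of $\ker\theta$ are torsion cosets, so $\theta$ vanishes on $\langle(z,\gamma)\rangle\subseteq T$. The non-empty fibres of $\theta|_T$ are translates of one another, whence
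$$\dim\theta(T)\leq\dim T-\dim\langle(z,\gamma)\rangle\leq\dim Z<g.$$
As $\theta(T)$ is a torsion coset containing $0$, it is a proper Abelian subvariety of $A$. By Poincar\'e reducibility, some non-zero endomorphism $\pi$ of $A$ vanishes on it. Since $(z',\gamma)\in T$, we have $\pi\theta(z',\gamma)=0$, which is the asserted equation. If $A$ is simple, then $\pi$ is invertible in $E$.
\end{proof}

For simple $A$, it follows that the $Z$-dependent elements of $\Gamma$ form a finite union of subspaces of dimension at most $r$. In general, $\pi$ can vary with $P$, and the subspaces have to be replaced by determinantal varieties.

\subsection{Proof of Conjecture B}

\begin{theorem}[Theorem \ref{introB}]\label{abelianthm}
Let $\Gamma\subseteq A(K)_{\Q}$ be an $E$-submodule of finite dimension over $\Q$ which contains a free $E$-module of rank $r+1$. Then there is a non-zero polynomial function on the $\Q$-vector space $\Gamma$ which vanishes at every $Z$-dependent element. Moreover, every finite-dimensional subspace of $A(K)_{\Q}$ is contained in such a $\Gamma$. In particular, $Z$-independent points exist.
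\end{theorem}

\begin{proof}
Let $\Sigma$ be as in Proposition \ref{keyprop}. For $z'\in\Sigma$, put
$$\Lambda_{z'}:=\Gamma\cap(Ez'_1+\dots+Ez'_r),$$
and, for $P\in\Gamma$, consider the $\Q$-linear map
$$\mu_{z',P}\colon E\to\Gamma/\Lambda_{z'},\qquad\pi\mapsto\pi P.$$
If $P$ is $Z$-dependent, the proposition shows that $\mu_{z',P}$ fails to be injective for some $z'\in\Sigma$.

Fix $z'\in\Sigma$. Suppose that a simple $E$-module occurs with multiplicity $\nu$ in $E$. Its multiplicity in $\Gamma$ is at least $(r+1)\nu$. Its multiplicity in $\Lambda_{z'}$ is at most $r\nu$, because $\Lambda_{z'}$ is a subquotient of $E^r$. By semisimplicity, $\Gamma/\Lambda_{z'}$ contains a free module of rank one, so $\mu_{z',P_0}$ is injective for some $P_0\in\Gamma$. With respect to fixed bases, the matrix of $\mu_{z',P}$ depends linearly on $P$. Choose a minor $f_{z'}(P)$ of size $\dim_{\Q}E$ which does not vanish at $P_0$. Then $\prod_{z'\in\Sigma}f_{z'}$ is a non-zero polynomial which vanishes at all $Z$-dependent elements of $\Gamma$.

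For the second assertion, choose an isogeny between $A$ and $\prod_\alpha A_\alpha^{n_\alpha}$, where the $A_\alpha$ are simple and pairwise non-isogenous. Put $D_\alpha:=\End(A_\alpha)\otimes\Q$. Then $E=\prod_\alpha \mathrm{M}_{n_\alpha}(D_\alpha)$ and $A(K)_{\Q}=\bigoplus_\alpha A_\alpha(K)_{\Q}^{n_\alpha}$. A non-zero Abelian variety over an algebraically closed field of characteristic zero has infinite rank (\cite{FJ}, Theorem 10.1). Hence each simple $E$-module $D_\alpha^{n_\alpha}$ occurs in $A(K)_{\Q}$ with infinite multiplicity, and $A(K)_{\Q}$ contains a free $E$-module of rank $r+1$. We add to it the $E$-module generated by the given subspace.
\end{proof}

\begin{remark}
Fix a basis of $\Gamma$ over $\Q$, with $s$ elements. Among the $(2H+1)^s$ linear combinations with integer coefficients of absolute value at most $H$, only $O(H^{s-1})$ are zeros of a given non-zero polynomial. This is the density statement mentioned in the introduction.
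\end{remark}

\section{Independent points on commutative algebraic groups}

\subsection{Points with prescribed conjugates}

The following consequence of Hilbert's irreducibility theorem is standard in nature. We include the argument because the precise form matters below.

\begin{lemma}\label{conjlem}
Let $k$ be a finitely generated field of characteristic zero, and let $v\colon\kbar^\times\to\Q$ be a non-trivial valuation. Let $X$ be a smooth geometrically irreducible variety of positive dimension over $k$, and let $U_1,\dots,U_s\subseteq X(\kbar)$ be non-empty subsets which are open in the $v$-adic topology. Then some point of $X(\kbar)$ has a conjugate over $k$ in each $U_i$.
\end{lemma}

\begin{proof}
We are free to replace $k$ by a finite extension. Choose a transcendence basis $f_1,\dots,f_e$ of $k(X^s)$ over $k$ consisting of functions invariant under the symmetric group $S_s$. There are dense open subsets $Y\subseteq X^s$ and $B\subseteq\mathbf{A}^e_k$, with $Y$ stable under $S_s$, such that $f=(f_1,\dots,f_e)\colon Y\to B$ is finite and \'etale. The set $U:=Y(\kbar)\cap\prod_iU_i$ is non-empty, since non-empty $v$-adically open subsets of $X^s(\kbar)$ are Zariski dense. As $f$ is \'etale, $f(U)$ is $v$-adically open. After enlarging $k$, we can find $b\in k^e$ and $c\in k^\times$ such that $f(U)$ contains all $b'\in\kbar^e$ with $v(b'_j-b_j)\geq v(c)$ for every $j$.

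For each $\varepsilon\in\{\pm1\}^e$, consider the birational automorphism
$$\beta_\varepsilon(x):=(b_1+cx_1^{\varepsilon_1},\dots,b_e+cx_e^{\varepsilon_e})$$
of $\mathbf{A}^e_k$. The field $k$ is Hilbertian (\cite{FrJ}, Theorem 13.4.2). Hence there is $x\in(k^\times)^e$ such that, for every $\varepsilon$, the point $\beta_\varepsilon(x)$ lies in $B$ and the fibre of $f$ above it is irreducible over $k$. Choose $\varepsilon$ such that $v(x_j^{\varepsilon_j})\geq0$ for all $j$. Then the fibre above $\beta_\varepsilon(x)$ contains a point $(P_1,\dots,P_s)\in U$. It also contains all permutations of this point, which are therefore conjugate over $k$. Thus every $P_i$ is a conjugate of $P_1$.
\end{proof}

\subsection{The degeneration argument}

We shall use Abhyankar's inequality (\cite{Bou}, Chapter VI, \S10.3): for an extension $F\subseteq F'$ of valued fields, we have
\begin{equation}\label{abhyankar}
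\trdeg\big(\kappa(F')/\kappa(F)\big)+\dim_{\Q}\big(v(F'^\times)/v(F^\times)\big)\otimes\Q\ \leq\ \trdeg(F'/F).
\end{equation}

\begin{theorem}[Theorem \ref{introsing} (i)]\label{groupthm}
Let $G$ be an algebraic group over $K$, and let $Z\subseteq G^r$ be a non-empty constructible subset with $\dim Z<\dim G$. If $K=\Qbar$, assume that $G$ is proper or affine. Then the $Z$-independent points are Zariski dense in $G$.
\end{theorem}

\begin{proof}
It suffices to find one $Z$-independent point for every $Z$. Indeed, if $Y\subsetneq G$ is closed, a point which is independent of $Z\cup(Y\times\{0\}^{r-1})$ is $Z$-independent and lies outside $Y$.

By Chevalley's theorem, there is an exact sequence
\begin{equation}\label{chevalley}
0\to L\to G\to A\to0,
\end{equation}
where $A$ is an Abelian variety and $L=\Gm^t\times\Ga^{l-t}$. Put $g:=\dim A$, so that $\dim Z\leq g+l-1$. By Theorem \ref{abelianthm}, we may assume that $l>0$. Thus either $A=0$ or $K\neq\Qbar$. The remainder of the proof has four steps.

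\medskip
\emph{Step 1: Choice of a valuation.}
Let $k\subseteq K$ be a finitely generated field over which \eqref{chevalley}, the decomposition of $L$, and $Z$ are defined. If $A\neq0$, we take $k$ to be transcendental over $\Q$. Choose a discrete valuation $v$ on $k$, with a uniformiser $\varpi$ satisfying $v(\varpi)=1$, such that \eqref{chevalley} extends to an exact sequence
$$0\to\Gm^t\times\Ga^{l-t}\to\mathscr{G}\to\mathscr{A}\to0$$
of smooth separated commutative group schemes over the valuation ring, with $\mathscr{A}$ an Abelian scheme. If $A\neq0$, we also require that $\kappa:=\kappa(k)$ have characteristic zero. To achieve this, spread the sequence out over a normal $\Q$-variety with function field $k$ and take the valuation along a prime divisor. If $A=0$, any discrete valuation will do.

Extend $v$ to the algebraic closure $\kbar\subseteq K$, with valuation ring $R$ and residue field $\overline{\kappa}$. The kernel $\mathscr{N}$ of $\mathscr{G}(R)\to\mathscr{G}(\overline{\kappa})$ is a $v$-adically open subgroup of $G(\kbar)$.

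Let $F'$ be any valued field extending $k$, with valuation ring $R'$, and let $z\in G(F')$. The image of $z$ in $A(F')=\mathscr{A}(R')$ has a reduction, which we denote by $\overline{z}\in\mathscr{A}(\kappa(F'))$. This image also lifts to $\mathscr{G}(R')$, because torsors under $\Gm$ and $\Ga$ over a local ring are trivial. Hence we can write
$$z=s+\lambda\quad\text{with } s\in\mathscr{G}(R')\text{ and }\lambda=(\lambda_1,\dots,\lambda_l)\in L(F').$$
We call this a \emph{decomposition} of $z$ over $F'$. If $A=0$, we only allow the decomposition with $s=0$.

\medskip
\emph{Step 2: Choice of a sequence of points.}
Put $M:=r+1$ and $B:=(\mathscr{A}_{\overline{\kappa}})^M$. Suppose first that $g>0$. Since $\overline{\kappa}$ is countable, we can list the irreducible closed subvarieties of $B^r$ of dimension less than $\dim B=gM$ as $Y_1,Y_2,\dots$. For each $N\geq1$, Theorem \ref{abelianthm}, applied over $\overline{\kappa}$, provides a point
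$$Q_N=(Q_{N,1},\dots,Q_{N,M})\in B(\overline{\kappa})$$
which is $(Y_1\cup\dots\cup Y_N)$-independent. By Hensel's lemma, each $Q_{N,j}$ is the reduction of a point $\widetilde{Q}_{N,j}\in\mathscr{G}(R)$. If $g=0$, we put $Q_{N,j}:=0$ and $\widetilde{Q}_{N,j}:=0$.

For $\rho\in\{1,\dots,N\}^l$, let $\varpi^{-\rho}:=(\varpi^{-\rho_1},\dots,\varpi^{-\rho_l})\in L(k)$. By Lemma \ref{conjlem}, there is a point $P_N\in G(\kbar)$ which has a conjugate over $k$ in each of the sets
$$\varpi^{-\rho}+\widetilde{Q}_{N,j}+\mathscr{N}\qquad(\rho\in\{1,\dots,N\}^l,\ 1\leq j\leq M).$$
We shall assume that every $P_N$ is $Z$-dependent, and derive a contradiction.

\medskip
\emph{Step 3: The relations satisfied by the conjugates.}
Fix $N$, and choose a relation $nP_N=\sum_im_iz_i$ with $n\neq0$. By the Nullstellensatz, we may take $z\in Z(\kbar)$. Put $a_i:=m_i/n$. Because $Z$ is defined over $k$, every conjugate of $P_N$ satisfies a relation with the same coefficients. Thus, for every $\rho\in\{1,\dots,N\}^l$ and every $j$, there are $z\in Z(\kbar)$ and $s\in\widetilde{Q}_{N,j}+\mathscr{N}$ such that
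$$n(\varpi^{-\rho}+s)=\sum_im_iz_i.$$
Passing to $A$ and reducing, we find that
\begin{equation}\label{reduction}
nQ_{N,j}=\sum_im_i\overline{z}_i.
\end{equation}
Now let $z_i=s_i+\lambda_i$ be any decompositions over $\kbar$. We claim that
\begin{equation}\label{valuations}
\sum_ia_iv(\lambda_{i,h})=-\rho_h\quad(1\leq h\leq t),\qquad
v\Big(\sum_ia_i\lambda_{i,h}\Big)=-\rho_h\quad(t<h\leq l).
\end{equation}
Indeed, the element
$$n\varpi^{-\rho}-\sum_im_i\lambda_i=\sum_im_is_i-ns$$
lies in $L(\kbar)\cap\mathscr{G}(R)=(R^\times)^t\times R^{l-t}$. This gives the equations for $h\leq t$. The coordinates of this element with $h>t$ even lie in $nR$. For $A\neq0$, this holds because $n$ is a unit in $R$; for $A=0$, it holds because all $s_i$ vanish. Hence $\varpi^{-\rho_h}-\sum_ia_i\lambda_{i,h}\in R$, and the remaining equations follow from $\rho_h>0$.

\medskip
\emph{Step 4: Passage to the limit.}
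Fix a non-principal ultrafilter on the set of indices $N$. Let $\Omega$ and ${}^*\Q$ be the ultrapowers of $\kbar$ and $\Q$. Then $\Omega$ is a valued field extending $\kbar$. Its value group is ${}^*\Q$, and its residue field is the ultrapower of $\overline{\kappa}$. The numbers $a_i$ from Step 3, which depend only on $N$, define elements $a_1,\dots,a_r\in{}^*\Q\subseteq\Omega$. Consider the countable fields
$$D:=\Q(a_1,\dots,a_r)\subseteq{}^*\Q\qquad\text{and}\qquad F:=k(a_1,\dots,a_r)\subseteq\Omega.$$
The value group ${}^*\Q$ is a vector space over $D$, and the $D$-span $V$ of $v(F^\times)$ is countable. On the other hand, the ultraproduct $I\subseteq{}^*\Q$ of the sets $\{1,\dots,N\}$ is uncountable. We can therefore choose $lM$ elements
$$\rho^{(j)}_h\in I\qquad(1\leq h\leq l,\ 1\leq j\leq M)$$
which are linearly independent over $D$ modulo $V$.

For each $j$, apply Step 3 to this $j$ and to the members of a sequence representing $\rho^{(j)}$. The resulting sequence of points defines a point $z^{(j)}\in Z(\Omega)$. Let $F':=F(z^{(1)},\dots,z^{(M)})\subseteq\Omega$, so that
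$$\trdeg(F'/F)\leq M\dim Z\leq M(g+l-1).$$
Choose decompositions $z^{(j)}_i=s^{(j)}_i+\lambda^{(j)}_i$ over $F'$. For almost all $N$ in the sense of the ultrafilter, they are represented by decompositions over $\kbar$. Hence \eqref{valuations} holds for $\lambda^{(j)}_i$ and $\rho^{(j)}$. It follows that all $\rho^{(j)}_h$ lie in the $D$-span of $v(F'^\times)$. By their linear independence modulo $V$, the group $v(F'^\times)/v(F^\times)$ has rational rank at least $lM$. Now \eqref{abhyankar} yields
$$\trdeg\big(\kappa(F')/\kappa(F)\big)\leq M(g-1).$$
If $g=0$, this is a contradiction.

Suppose that $g>0$. Applied to $k\subseteq F$, inequality \eqref{abhyankar} shows that $\trdeg(\kappa(F)/\kappa)\leq r$. Since $M=r+1$, we obtain
$$\trdeg\big(\kappa(F')/\kappa\big)\leq r+M(g-1)<gM.$$
Put $w_i:=(\overline{z}^{(1)}_i,\dots,\overline{z}^{(M)}_i)$. The point $w=(w_1,\dots,w_r)\in B^r(\kappa(\Omega))$ is defined over the compositum of $\overline{\kappa}$ and $\kappa(F')$. Its Zariski closure over $\overline{\kappa}$ therefore has dimension less than $gM$, so it is one of the listed varieties, say $Y_b$. For almost all $N$, the point of $B^r(\overline{\kappa})$ representing $w$ at the index $N$ lies on $Y_b$. Choose such an $N$ with $N\geq b$. Equations \eqref{reduction} for $j=1,\dots,M$ have the same coefficients, and together they say that $Q_N$ is $Y_b$-dependent. This contradicts the choice of $Q_N$.
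\end{proof}

\section{Sections of line bundles on curves}

\subsection{Proof of Conjecture A}

Let $C$ be an integral projective curve over $K$ of arithmetic genus $g$. Its Jacobian $J:=\Pic^0_{C/K}$ is an algebraic group of dimension $g$. It is proper if $C$ is smooth, and affine if $C$ is rational (\cite{BLR}, Chapter 9.2). Fix a point $o$ in the smooth locus $C^{\mathrm{sm}}$. For a line bundle $\Lb$ of degree $\delta$, let $P_{\Lb}\in J(K)$ be the class of $\Lb(-\delta o)$. Let $\iota\colon C^{\mathrm{sm}}\to J$ be the morphism $z\mapsto\Og_C(z-o)$.

We call $\Lb$ \emph{exceptional} if some positive power of $\Lb$ has a non-zero section which vanishes at no singular point and has fewer than $g$ distinct zeros.

\begin{theorem}[Theorems \ref{introA} and \ref{introsing} (ii)]\label{curvethm}
Let $\delta\geq1$.

(i) If $K=\Qbar$, assume that $C$ is smooth or rational. Then the non-exceptional line bundles are Zariski dense in $\Pic^\delta_{C/K}$.

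(ii) Suppose that $C$ is smooth and $g\geq2$. Let $\Gamma\subseteq J(K)_{\Q}$ be a finite-dimensional $\End(J)\otimes\Q$-submodule containing a free module of rank $g$. Then the elements of $\Gamma$ of the form $P_{\Lb}$, with $\Lb$ exceptional, lie on a hypersurface of $\Gamma$.
\end{theorem}

\begin{proof}
If $g\leq1$, no line bundle of positive degree is exceptional. Let $g\geq2$, and put $r:=g-1$ and $Z:=\iota(C^{\mathrm{sm}})^r\subseteq J^r$. Then $\dim Z<\dim J$. If $\Lb$ is exceptional, we have
$$\Lb^{\otimes n}\cong\Og_C(m_1z_1+\dots+m_rz_r)$$
with $n>0$, $m_i\geq0$, and $z_i\in C^{\mathrm{sm}}(K)$. Comparing degrees, we see that $nP_{\Lb}=\sum_im_i\iota(z_i)$. Thus $P_{\Lb}$ is $Z$-dependent. Since $\Lb\mapsto P_{\Lb}$ identifies $\Pic^\delta_{C/K}$ with $J$, part (i) follows from Theorem \ref{groupthm} and part (ii) from Theorem \ref{abelianthm}.
\end{proof}

\begin{remark}
The bound $g$ cannot be improved. Let $C$ be smooth with $g\geq1$, and choose $n$ and positive integers $m_1,\dots,m_g$ with $\sum_im_i=n\delta$. The morphism $C^g\to\Pic^{n\delta}_{C/K}$ given by $z\mapsto\Og_C(\sum_im_iz_i)$ is \'etale at a general point, and hence surjective. So every line bundle of degree $\delta$ has a power which admits a section with at most $g$ distinct zeros.

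The condition at the singular points is also needed. Suppose that $C$ is rational and has a single singular point $x$, which is unibranch. For large $n$, the pull-back of $\Lb^{\otimes n}$ to $\mathbf{P}^1_K$ has a section which vanishes only above $x$, and to an order exceeding that of the conductor. This section descends to $C$ and has one zero.
\end{remark}

\subsection{Curves with simple Jacobian}

\begin{theorem}[Theorem \ref{introfinite}]\label{finitethm}
Suppose that $C$ is smooth of genus $g\geq2$ and that $J$ is simple. Let $\Delta\subseteq\Pic C$ be a subgroup of finite rank. Then there are subsets $S_1,\dots,S_e\subseteq C(K)$, each with at most $g-1$ elements, such that $\Lb\in\Delta$ is exceptional if and only if some positive power of $\Lb$ has a section whose set of zeros is contained in one of the $S_j$.
\end{theorem}

\begin{proof}
Let $\Gamma\subseteq J(K)_{\Q}$ be the span of the $P_{\Lb}$ for $\Lb\in\Delta$. Identify $C^{g-1}$ with its image $Z\subseteq J^{g-1}$, and let $\Sigma\subseteq C^{g-1}(K)$ be the finite set from Proposition \ref{keyprop}. We take for the $S_j$ the sets $\{z'_1,\dots,z'_{g-1}\}$ with $z'\in\Sigma$.

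The condition is clearly sufficient. Conversely, suppose that $\Lb\in\Delta$ and $\Lb^{\otimes n}\cong\Og_C(\sum_im_iz_i)$, where $n>0$, $m_i\geq0$, and $z\in C^{g-1}(K)$. By the last assertion of Proposition \ref{keyprop}, there is $z'\in\Sigma$ such that $nP_{\Lb}=\sum_im_i\iota(z'_i)$ in $J(K)_{\Q}$, with the same coefficients $m_i$. Hence $\Lb^{\otimes Nn}\cong\Og_C(N\sum_im_iz'_i)$ for some $N>0$, and the divisor on the right is effective.
\end{proof}

If $C$ comes from a curve $C_0$ over a number field, the Mordell--Weil theorem allows us to take $\Delta=\Pic C_0$. No condition is imposed on the fields of definition of the sections or of their zeros.

\subsection{Some open questions}

Theorem \ref{ZP} is false in positive characteristic. For example, a subvariety defined over a finite field has a dense set of torsion points. Our proof therefore says nothing about the following case of Koll\'ar's conjectures.

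\begin{question}
Do Conjectures A and B hold over the algebraic closure of $\mathbf{F}_p(t)$?
\end{question}

In Theorem \ref{groupthm}, groups which are neither proper nor affine require a non-trivial valuation of residue characteristic zero, and $\Qbar$ has none.

\begin{question}
Does Theorem \ref{groupthm} hold for every connected commutative algebraic group over $\Qbar$?
\end{question}

\end{document}
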